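\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cat}{\operatorname{CAT}(0)}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\act}{\curvearrowright}

\title[Boundary actions]{Boundary actions of $\cat$ spaces: an elementary proof of topological freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ma, Wang and Yang that a non-elementary group with trivial elliptic radical, acting properly on a proper $\cat$ space with a rank-one element, acts on its limit set as a minimal, topologically free, strong boundary. The proof uses the pigeonhole principle and textbook facts about angles. It needs neither cocompactness nor geodesic completeness. As applications, we recover the existence of free Myrberg points and the analogous theorem for horofunction boundaries of Coxeter groups.
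\end{abstract}
\maketitle

\section{Introduction}

Several properties of the $C^*$-algebras attached to a discrete group $G$ can be read off from a single action of $G$ on a compact space. The relevant actions are the following.

\begin{defn}
Let $G$ act by homeomorphisms on a compact Hausdorff space $Z$. The action is \textit{minimal} if every orbit is dense, and \textit{topologically free} if the \textit{free} points, those with trivial stabilizer, are dense. It is a \textit{strong boundary action} if every closed proper subset of $Z$ has a translate inside every non-empty open subset.
\end{defn}

A topologically free strong boundary action of an infinite countable group has a simple purely infinite reduced crossed product, by Laca and Spielberg \cite{LS}. By Ozawa \cite{Oz}, it also makes the group $C^*$-selfless. Ma, Wang and Yang \cite{MWY} obtained many such actions from $\cat$ geometry. The purpose of this paper is to prove their main theorem by elementary means.

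\subsection{Strong boundary actions on limit sets}
Let $G$ act properly by isometries on a proper $\cat$ space $X$, with limit set $\Lambda G$ in the visual boundary $\bd X$. The \textit{elliptic radical} $E(G)$ is the kernel of $G\act\Lambda G$. The group is \textit{non-elementary} if it is not virtually cyclic.

\begin{mainthm}[Propositions \ref{prop:strong} and \ref{prop:free}]\label{thmA}
Let a non-elementary group $G$ act properly by isometries on a proper $\cat$ space $X$, and suppose that $G$ contains a rank-one element. Then:
\begin{enumerate}[label=(\roman*)]
\item $G\act\Lambda G$ is a minimal strong boundary action;
\item an element which fixes a non-empty open subset of $\Lambda G$ pointwise lies in $E(G)$.
\end{enumerate}
In particular, if $E(G)$ is trivial, then $G\act\Lambda G$ is a minimal, topologically free, strong boundary action.
\end{mainthm}

This contains \cite[Theorem A]{MWY}, where it is also assumed that the action is cocompact (so that $\Lambda G=\bd X$) or that $X$ is geodesically complete.

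The new part of that theorem was topological freeness, and our argument for it fits in a few lines. Suppose that $g$ is the identity near the attracting point $h^+$ of a rank-one element $h$. The axis of $h$ and its $g$-translate are asymptotic, so the conjugates $h^{-n}gh^n$, $n\ge0$, move a base point a bounded distance. Two of them coincide by properness, so $g$ commutes with a power $h^k$. The fixed set of $g$ is then $h^k$-invariant and contains a neighborhood of $h^+$. By north-south dynamics it is all of $\Lambda G$.

Let us compare this with earlier work. The proof in \cite{MWY} looks for a free point among the Myrberg points, and excludes elliptic, hyperbolic and parabolic stabilizers separately. It uses admissible paths, projection complexes, results on acylindrically hyperbolic groups, and a theorem on fixed sets of parabolic isometries. A shorter route, pointed out by Le Boudec, is recorded by Yang \cite{Ya} after his Theorem 3.9. A group with a faithful strong boundary action that is not topologically free is monolithic \cite[Proposition 4.6]{LB}, whereas acylindrically hyperbolic groups are not, because they have free normal subgroups \cite{DGO}. Together with Sisto's theorem \cite{Si} that $G$ is acylindrically hyperbolic, this too gives topological freeness without the two extra hypotheses. That route rests on three substantial results, and our proof uses none of them.

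The pigeonhole step is not new in itself. Abbott and Dahmani use it for acylindrical actions on hyperbolic spaces \cite[Lemma 1.1]{AD}. Closest to our argument is the recent proof of topological freeness for cube complexes by Amrutam, Banerjee and Gulbrandsen \cite[Theorem 1.2]{ABG}, who confine the same conjugates to a finite group by building a finite convex hull of medians. The point here is that, for a proper action on any proper $\cat$ space, a pair of asymptotic rays already confines them.

Part (i) is due to Ballmann and Brin \cite{BB} for cocompact actions and follows from Hamenst\"adt \cite{Ha} in general. We prove it as well, by way of the $\pi$-convergence of Papasoglu and Swenson \cite{PS} and without contracting geodesics. The proof of Theorem \ref{thmA} therefore quotes only the facts from \cite{BH} listed in \S\ref{sec:angles}.

\subsection{Strong boundary actions for Coxeter groups}
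Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\partial_hW$ be the horofunction boundary of $W$ for the word metric.

\begin{mainthm}[Section \ref{sec:coxeter}]\label{thmB}
If $(W,S)$ is irreducible, non-spherical and non-affine, then $W\act\partial_hW$ is a minimal, topologically free, strong boundary action.
\end{mainthm}

This is \cite[Theorem C]{MWY}, apart from topological amenability, which is quoted there from L\'ecureux \cite{Le}. Special cases are due to Klisse \cite{Kl}. The proof in \cite{MWY} uses paraclique graphs, the Lam--Thomas partition and a homeomorphism between two Myrberg limit sets. We use instead that a finite intersection of half-spaces with infinitely many vertices contains a half-space (Proposition \ref{prop:thick}). The results of \cite{MWY} on paraclique graphs and cube complexes are not treated here.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the facts we quote. Theorem \ref{thmA} is proved in \S\ref{sec:strong} and \S\ref{sec:free}. Everything after that is an application: Myrberg points in \S\ref{sec:myrberg}, Coxeter groups in Section \ref{sec:coxeter}, and $C^*$-algebras in Section \ref{sec:cstar}.

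\section{Preliminaries}\label{sec:prelim}

\subsection{Visual boundary and angles}\label{sec:angles}
Let $X$ be a proper $\cat$ space. In the cone topology, $\overline X=X\cup\bd X$ is compact and metrizable, $X$ is open in it, and isometries extend to homeomorphisms. If $x_n\in X$ tends to $\xi\in\bd X$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$; see \cite[II.8]{BH}.

For $p\in X$ and $x,y\in\overline X\setminus\{p\}$, let $\angle_p(x,y)$ be the Alexandrov angle between the geodesics from $p$ to $x$ and to $y$. For $\xi,\eta\in\bd X$, put $\angle(\xi,\eta)=\sup_{p}\angle_p(\xi,\eta)$. We use the following facts from \cite{BH}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For fixed $p$, the function $\angle_p$ is continuous on $(\overline X\setminus\{p\})^2$ (II.9.2).
\item\label{F2} If $p,q\in X$ and $z\in\overline X$ are distinct, then $\angle_p(q,z)+\angle_q(p,z)\le\pi$ (II.1.7 and II.9.3).
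\item\label{F3} $\angle$ is a metric on $\bd X$, and $\angle_{c(t)}(\xi,\eta)\to\angle(\xi,\eta)$ as $t\to\infty$ for every geodesic ray $c$ ending at $\xi$ (II.9.5 and II.9.8).
\item\label{F4} If $0<\angle_p(\xi,\eta)=\angle(\xi,\eta)<\pi$, then the rays from $p$ to $\xi$ and $\eta$ bound a flat sector of that angle (II.9.9).
\item\label{F5} Two geodesic lines at bounded distance from each other bound a flat strip (II.2.13).
\end{enumerate}

An isometric action of $G$ on $X$ is \textit{proper} if $\{g\in G:d(o,go)\le r\}$ is finite for all $o\in X$ and $r>0$. As $X$ is proper, this agrees with the definition in \cite{MWY}, and it forces $G$ to be countable. The \textit{limit set} $\Lambda G=\overline{Go}\cap\bd X$ is closed, $G$-invariant and independent of $o$. For a cocompact action, $X$ is a bounded neighborhood of $Go$, so $\Lambda G=\bd X$.

\subsection{Rank-one isometries}
An isometry $h$ is \textit{rank-one} if there are $\ell>0$ and a geodesic line $c$ bounding no flat half-plane such that $hc(t)=c(t+\ell)$ for all $t$. Write $o=c(0)$ and $h^\pm=c(\pm\infty)$. Then $h$ fixes $h^\pm$, and $h^{\pm n}o\to h^\pm$. We use the definition in the following form.

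\begin{lem}\label{lem:square}
There is $R>0$ such that no flat square of side length $R$ has a side on $c$.
\end{lem}
\begin{proof}
Otherwise take such squares with side lengths tending to infinity. Translate them by powers of $h$ so that the midpoint of the side on $c$ is within $\ell$ of $o$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a flat half-plane bounded by $c$.
\end{proof}

\section{Actions on visual boundaries}\label{sec:visual}

In this section $G\act X$ is as in Theorem \ref{thmA}. We fix a rank-one element $h\in G$, with $c$, $\ell$, $o$ and $R$ as above. Statements about $h^-$ follow from those about $h^+$ on replacing $h$ by $h^{-1}$.

\subsection{Strong boundary actions}\label{sec:strong}
The first two lemmas are known (see \cite[III.3]{Ba} and \cite{PS}). We include their proofs.

\begin{lem}\label{lem:pi}
We have $\angle(h^+,\eta)=\pi$ for every $\eta\in\bd X\setminus\{h^+\}$, and likewise for $h^-$.
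\end{lem}
\begin{proof}
Suppose that $\theta=\angle(h^+,\eta)$ lies in $(0,\pi)$. Choose $n_k\to\infty$ such that $h^{-n_k}\eta$ converges, say to $\zeta$. By \ref{F1}, for every $p\in X$,
\[
\angle_p(h^+,\zeta)=\lim_k\angle_p(h^+,h^{-n_k}\eta)=\lim_k\angle_{h^{n_k}p}(h^+,\eta)\le\theta .
\]
By \ref{F3}, equality holds for $p=o$. So $\angle_o(h^+,\zeta)=\angle(h^+,\zeta)=\theta$, and by \ref{F4} the ray $c[0,\infty)$ is a side of a flat sector of angle $\theta$. This sector contains arbitrarily large squares with a side on $c$, contrary to Lemma \ref{lem:square}.
\end{proof}

\begin{lem}\label{lem:conv}
Let $g_n\in G$ and $z_n\in\overline X$ satisfy
\[
g_no\to\xi^+\in\bd X,\qquad g_n^{-1}o\to\xi^-\in\bd X,\qquad z_n\to z,\qquad g_nz_n\to w .
\]
If one of the four points $\xi^+,\xi^-,z,w$ is $h^+$ or $h^-$, then $z=\xi^-$ or $w=\xi^+$.
\end{lem}
\begin{proof}
If $z\in X$, then $d(g_nz_n,g_no)$ is eventually bounded, so $w=\xi^+$. Symmetrically, $w\in X$ gives $z=\xi^-$. So let $z,w\in\bd X$, and fix $p,q\in X$. For large $n$, apply \ref{F2} to $p$, $g_n^{-1}q$, $z_n$, and move the second angle by $g_n$:
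\[
\angle_p(g_n^{-1}q,z_n)+\angle_q(g_np,g_nz_n)\le\pi .
\]
Letting $n\to\infty$ and then taking suprema over $p$ and $q$ gives
\[
\angle(\xi^-,z)+\angle(\xi^+,w)\le\pi .
\]
If neither term vanished, both would lie in $(0,\pi)$. Lemma \ref{lem:pi} rules this out.
\end{proof}

\begin{cor}[North-south dynamics]\label{cor:ns}
For open neighborhoods $U$ of $h^-$ and $V$ of $h^+$ in $\overline X$, we have $h^n(\overline X\setminus U)\subset V$ for all large $n$. In particular, $h^nz\to h^+$ for every $z\in\overline X\setminus\{h^-\}$.
\end{cor}
\begin{proof}
Otherwise there are $n_k\to\infty$ and $z_k\notin U$ with $h^{n_k}z_k\notin V$. Convergent subsequences of these points contradict Lemma \ref{lem:conv}.
\end{proof}

The next lemma is where properness of the action enters.

\begin{lem}\label{lem:commute}
Every element of $\stab_G(h^+)$ commutes with a positive power of $h$, and $\langle h\rangle$ has finite index in $\stab_G(h^+)$. The same holds for $h^-$.
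\end{lem}
\begin{proof}
If $gh^+=h^+$, then the rays $c|_{[0,\infty)}$ and $gc|_{[0,\infty)}$ are asymptotic. Hence
\[
d(o,h^{-n}gh^no)=d(c(n\ell),gc(n\ell))
\]
is bounded for $n\ge0$. By properness, $h^{-m}gh^m=h^{-n}gh^n$ for some $m<n$. Thus $g$ commutes with $h^{n-m}$.

It follows that $t\mapsto d(c(t),gc(t))$ is periodic, so $c$ and $gc$ bound a flat strip by \ref{F5}. Its width is less than $R$ by Lemma \ref{lem:square}. Therefore the coset $\langle h\rangle g$ meets the finite set $\{f\in G:d(o,fo)\le R+\ell\}$.
\end{proof}

Since $G$ is not virtually cyclic, the orbits $Gh^+$ and $Gh^-$ are infinite.

\begin{prop}\label{prop:strong}
The action $G\act\Lambda G$ is minimal. If $U,V\subset\overline X$ are open sets meeting $\Lambda G$, then $g(\overline X\setminus U)\subset V$ for some $g\in G$. In particular, $G\act\Lambda G$ is a strong boundary action.
\end{prop}
\begin{proof}
Let $Y\subset\Lambda G$ be non-empty, closed and invariant. As $G$ does not fix $h^-$, there is $y\in Y\setminus\{h^-\}$, and so $h^+=\lim h^ny\in Y$. Likewise $h^-\in Y$.

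Let $\xi^+=\lim g_no$ be any point of $\Lambda G$. After passing to a subsequence, $g_n^{-1}o\to\xi^-\in\bd X$. Pick $z\in\{h^+,h^-\}$ different from $\xi^-$. By Lemma \ref{lem:conv}, the only accumulation point of the sequence $g_nz\in Y$ is $\xi^+$. Hence $Y=\Lambda G$, which proves minimality.

Now choose $a,b\in G$ with $ah^-\in U$ and $bh^+\in V$. By Corollary \ref{cor:ns}, $g=bh^na^{-1}$ has the required property for large $n$.
\end{proof}

\subsection{Topologically free actions}\label{sec:free}

\begin{prop}\label{prop:free}
If $g\in G$ fixes a non-empty open set $O\subset\Lambda G$ pointwise, then $g\in E(G)$. Consequently, if $E(G)$ is trivial, the free points form a dense $G_\delta$ subset of $\Lambda G$.
\end{prop}
\begin{proof}
By minimality we may replace $g$ by a conjugate and assume that $h^+\in O$. By Lemma \ref{lem:commute}, $g$ commutes with $h^k$ for some $k\ge1$. Let $z\in\Lambda G\setminus\{h^-\}$. For large $n$ we have $h^{kn}z\in O$, and so
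\[
h^{kn}gz=gh^{kn}z=h^{kn}z .
\]
Thus $gz=z$. Being a bijection of $\Lambda G$, the element $g$ also fixes the remaining point $h^-$.

If $E(G)$ is trivial, the fixed sets of the countably many non-trivial elements are therefore closed and nowhere dense. Baire's theorem gives the last assertion.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\begin{rmk}\label{rmk:finite}
The normal subgroup $E(G)$ is finite. Otherwise, by Lemma \ref{lem:commute}, it would contain a positive power of $h$. Such a power fixes only $h^\pm$ by Corollary \ref{cor:ns}, while $\Lambda G$ is infinite.
\end{rmk}

\subsection{Free Myrberg points}\label{sec:myrberg}
A point $z\in\Lambda G$ is a \textit{Myrberg point} if for all $\xi,\eta\in\Lambda G$ there are $g_n\in G$ with $g_nz\to\xi$ and $g_no\to\eta$. The main technical statement of \cite{MWY}, its Proposition 1.2, now follows from Theorem \ref{thmA}.

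\begin{cor}
If $E(G)$ is trivial, then the free Myrberg points form an uncountable dense $G_\delta$ subset of $\Lambda G$.
\end{cor}
\begin{proof}
For open sets $U,V\subset\overline X$ meeting $\Lambda G$, consider the open subset
\[
M(U,V)=\{z\in\Lambda G: gz\in U\text{ and }go\in V\text{ for some }g\in G\}
\]
of $\Lambda G$. Being infinite, compact and minimal, $\Lambda G$ has no isolated points. So we can choose $b\in G$ with $bh^+\in V$, and $u\in U\cap\Lambda G$ with $u\ne bh^+$. For any $a\in G$, the elements $g_n=bh^na^{-1}$ satisfy $g_no\to bh^+$ and $g_n^{-1}u\to ah^-$. Thus $g_n^{-1}u\in M(U,V)$ for large $n$. The closure of $M(U,V)$ therefore contains $Gh^-$, so $M(U,V)$ is dense.

The Myrberg points are the intersection of the sets $M(U,V)$ over a countable basis. Now apply Proposition \ref{prop:free} and Baire's theorem.
\end{proof}

\section{Applications to Coxeter groups}\label{sec:coxeter}

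\subsection{Walls and the horofunction boundary}
Let $(W,S)$ be as in Theorem \ref{thmB}. We recall standard facts from \cite{Da}. The group $W$ acts properly and cocompactly on its Davis complex $\Sigma$, a proper $\cat$ space with vertex set $W$. The fixed set of a reflection $r$ is its \textit{wall}. The complement of the wall consists of two open convex \textit{half-spaces} $H$ and $H^*=rH$. Their closures in $\Sigma$ are obtained by adding the wall, and are convex too. Walls contain no vertices, and the word distance between two vertices is the number of walls separating them. If the wall of $r$ separates $1$ from a vertex $v$, then the word lengths satisfy $|rv|<|v|$.

The group $W$ is not virtually abelian, contains a rank-one element $h$ \cite[\S4]{CF}, and has no non-trivial finite normal subgroup \cite[Proposition 4.3]{Pa}. By Remark \ref{rmk:finite}, Theorem \ref{thmA} applies with $E(W)$ trivial and $\Lambda W=\bd\Sigma$.

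The horofunction compactification of $W$ is the closure, under pointwise convergence, of the functions $b_w(u)=|u^{-1}w|-|w|$ for $w\in W$. For adjacent $u,u'$, the difference $b_w(u)-b_w(u')=\pm1$ records the side containing $w$ of the wall between them. So this compactification is the closure of $W$ in the product $\prod\{H,H^*\}$ over all walls. For a finite intersection $C$ of half-spaces, let $\partial_hC$ be the set of accumulation points of $C\cap W$. These sets form a basis of clopen sets of $\partial_hW$. Moreover, $\partial_h(C\cap C')=\partial_hC\cap\partial_hC'$, and $\partial_hC$ is non-empty exactly when $C\cap W$ is infinite.

\subsection{Intersections of half-spaces}
Call an open subset of $\overline\Sigma$ \textit{large} if it meets $\bd\Sigma$. The next two lemmas are analogues of the double skewering lemma and of strongly separated hyperplanes in cube complexes \cite{CS}.

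\begin{lem}\label{lem:half}
Every half-space $H$ equals $U_H\cap\Sigma$ for a large open set $U_H$; in particular, $\partial_hH\neq\emptyset$. Moreover, $H$ has a translate inside every large open set, and hence inside every half-space.
\end{lem}
\begin{proof}
Take closures in $\overline\Sigma$ and put $U_H=\overline\Sigma\setminus\overline{H^*}$. Let $r$ be the reflection exchanging $H$ and $H^*$. If $\xi\in\bd\Sigma$ lies in $\overline H\cap\overline{H^*}$, then by convexity a ray from the wall to $\xi$ stays in the wall, so $r\xi=\xi$. Since $r$ moves some $\xi\in\bd\Sigma$, one of $\xi$ and $r\xi$ lies in $U_H$. So $U_H$ is large. For the last assertion, apply Proposition \ref{prop:strong} with $U=U_{H^*}$.
\end{proof}

\begin{lem}\label{lem:sep}
For every $m\ge1$, every half-space contains half-spaces $A_0,\dots,A_m$ such that no wall meets two of them.
\end{lem}
\begin{proof}
There are open neighborhoods $U^\pm$ of $h^\pm$ in $\overline\Sigma$ such that only finitely many walls meet both. Otherwise we find distinct reflections $r_n$ fixing points $p_n\to h^+$ and $q_n\to h^-$. Along a subsequence, $r_no=r_n^{-1}o\to\xi\in\bd\Sigma$. Lemma \ref{lem:conv} gives $\xi=h^+$ when applied to $z_n=p_n$, and $\xi=h^-$ when applied to $z_n=q_n$, which is absurd.

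Shrink $U^\pm$ so that the closure of $U^+\cup U^-$ does not contain $\bd\Sigma$. Then remove from $U^+$ the fixed sets in $\overline\Sigma$ of the finitely many reflections whose walls meet both. By Proposition \ref{prop:free}, $U^+$ remains a large open set, and now no wall meets both $U^+$ and $U^-$. By Proposition \ref{prop:strong}, $U^+\cup U^-$ has a translate inside $U_H$ for any half-space $H$. By Lemma \ref{lem:half}, each of $U^\pm$ contains a half-space. This proves the case $m=1$. Repeating the construction inside the last half-space obtained gives the general case.
\end{proof}

\begin{prop}\label{prop:thick}
If an intersection $C=H_1\cap\dots\cap H_m$ of half-spaces contains infinitely many vertices, then it contains a half-space.
\end{prop}
\begin{proof}
Let $r_i$ be the reflection in the wall of $H_i$, and choose distinct vertices $x_n\in C$. Note that $1\in x_n^{-1}H_i$. Pass to a subsequence such that the vertices $x_n^{-1}$ converge to some $\eta\in\bd\Sigma$ and, for each $i$, the reflections $x_n^{-1}r_ix_n$ are either all equal or pairwise distinct. Let $I$ be the set of indices of the first kind. For $i\in I$, both $t_i=x_n^{-1}r_ix_n$ and $K_i=x_n^{-1}H_i$ are independent of $n$. The vertex $t_ix_n^{-1}=x_n^{-1}r_i$ stays at bounded distance from $x_n^{-1}$, so $t_i$ lies in $P=\stab_W(\eta)$.

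\textbf{Step 1:} \textit{some half-space $B$ lies in $K_i$ for all $i\in I$.} Take half-spaces $A$ and $B$ such that no wall meets both. By minimality we may translate the pair so that $\eta\in U_A$. The wall of any reflection in $P$ contains a ray to $\eta$. It therefore meets $A$ and misses $B$. The translates of $B$ by $P$ miss all these walls too, so we may assume that $B$ contains a vertex $v$ of minimal length in $Pv$. For $i\in I$ we then have $|t_iv|\ge|v|$, so $v\in K_i$. As $B$ is connected and misses the wall of $t_i$, it lies in $K_i$.

\textbf{Step 2.} Choose $A_0,\dots,A_m\subset B$ as in Lemma \ref{lem:sep}, and vertices $v_j\in A_j$. Only finitely many walls separate $1$ from some $v_j$. So for large $n$, every $v_j$ lies in $x_n^{-1}H_i$ for all $i\notin I$. By Step 1, the same holds for $i\in I$. Fix such an $n$. Each of the $m$ walls of the half-spaces $x_n^{-1}H_i$ meets at most one $A_j$, so some $A_j$ misses them all. Since it is connected and contains $v_j$, it lies in $x_n^{-1}C$. Thus $x_nA_j\subset C$.
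\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{prop:thick}, every non-empty open subset of $\partial_hW$ contains $\partial_hA$ for some half-space $A$.

Let $F\subsetneq\partial_hW$ be closed, and let $O$ be non-empty and open. Choose half-spaces $A,B$ with $\partial_hA\cap F=\emptyset$ and $\partial_hB\subset O$. Lemma \ref{lem:half} gives $w\in W$ with $wA^*\subset B$. Then $wF\subset w\,\partial_hA^*\subset O$, so the action is a strong boundary action. Taking $F$ to be a point shows that it is minimal.

Let $g\ne1$ and let $A$ be a half-space. By Theorem \ref{thmA}, $g$ moves a point of $U_A\cap\bd\Sigma$. So there is a large open set $U\subset U_A$ with $gU\cap U=\emptyset$, and $U$ contains a half-space $A'$. Then $\partial_hA'$ is a non-empty subset of $\partial_hA$ disjoint from its $g$-translate. Hence the fixed set of $g$ has empty interior, and Baire's theorem gives topological freeness.
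\end{proof}

\section{Applications to $C^*$-algebras}\label{sec:cstar}

Let an infinite countable group $G$ have a minimal, topologically free, strong boundary action on an infinite compact space $Z$. Then $G$ is $C^*$-selfless by \cite[Theorem 1]{Oz}, and $C(Z)\rtimes_rG$ is simple and purely infinite by \cite[Theorem 5]{LS}. Theorems \ref{thmA} and \ref{thmB} thus give the following. Its first part is \cite[Theorem D]{MWY}, with cocompactness and geodesic completeness removed.

\begin{cor}
Let $G\act X$ be as in Theorem \ref{thmA}, with $E(G)$ trivial. Then $G$ is $C^*$-selfless, and $C(\Lambda G)\rtimes_rG$ is unital, separable, simple and purely infinite. For $(W,S)$ as in Theorem \ref{thmB}, the algebra $C(\partial_hW)\rtimes_rW$ has the same four properties. \qed
\end{cor}

\end{document}
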